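\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Rickard's question on tensor products is undecidable]{Rickard's question on tensor products of stably equivalent algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tH}{{\widetilde H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
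\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\edim}{edim}
\newcommand{\stHom}{\underline{\Hom}}


\begin{document}

\begin{abstract}
Rickard asked whether tensor products preserve stable equivalence of Morita type. Over every algebraically closed field we give one pair $A,B$ of symmetric algebras, stably equivalent of Morita type, such that $A\otimes C$ and $B\otimes C$ are stably equivalent of Morita type only if $C$ is semisimple. We then show that the question cannot be settled case by case. Given two indecomposable symmetric algebras defined over $\Q$ or $\F_p(t)$, together with a stable equivalence of Morita type between them, no algorithm decides whether their tensor products with $k[X]/X^n$ are stably equivalent of Morita type. No algorithm decides whether the two algebras are derived equivalent.
\end{abstract}

\maketitle

\section*{Introduction}

A derived equivalence between selfinjective algebras induces a stable equivalence of Morita type, and it survives tensoring with any algebra \cite{Ri2}. Rickard asked in \cite[Question 3.8]{Ri3} whether stable equivalences of Morita type also survive tensor products. Liu, Zhou and Zimmermann \cite{LZZ} answered negatively, using algebras which need not be selfinjective. Bouc and Zimmermann \cite{BZ} then found symmetric counterexamples in characteristic $p=2,3,5$. They compare the principal block of $PSU(3,q)$ with its Brauer correspondent for $q\in\{3,4,5,8\}$, take $k[X]/X^p$ as second factor, and separate the two products by a machine computation of centres.

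Two problems remain. The first is to find the second factors which preserve stable equivalence of Morita type. The second is to recognise the pairs of stably equivalent algebras which remain so after tensoring. It goes together with the older problem of recognising which stably equivalent algebras are derived equivalent. There are complete answers to the older problem for special classes, such as Frobenius-finite algebras \cite{HX} and Brauer graph algebras \cite{LCLX}.

We solve the first problem and prove that the second has no algorithmic solution. Theorem~\ref{universal} gives, in every characteristic, a single pair of stably equivalent symmetric algebras which is separated by every non semisimple second factor. Theorem~\ref{main} attaches to a word $w$ in a finitely presented group two indecomposable symmetric algebras, which are stably equivalent of Morita type for every $w$. They are derived equivalent if $w=1$. If $w\neq1$, their tensor products with $k[X]/X^n$ are not stably equivalent of Morita type for any $n\geq2$. It follows that no computable list of derived invariants, such as the centre, detects all counterexamples to Rickard's question.

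Several ideas come from earlier work. We use the square of the radical of the centre as in \cite{BZ}. Our basic stable equivalence is a double cover of one of the spherical stable twists of Dugas \cite{Du}. The group theory rests on Mihailova's subgroups \cite{Mi}, which Liberman and Teicher \cite{LT} showed can be reached by Hurwitz moves. Proposition~\ref{gradable} is a nonabelian version, for simple modules, of Rouquier's transport of gradings \cite{Ro}. For semifree differential graded algebras, which are of infinite dimension, undecidability of derived equivalence was proved in \cite{MR}.

Section~\ref{background} contains the background and a way to extend a stable equivalence from a corner of an algebra to the whole algebra. Section~\ref{first} gives the first example. In Section~\ref{second} we construct the second family and deduce the main theorem from two propositions. These are proved in Sections~\ref{tilting} and~\ref{gradings}.

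\section{Background}\label{background}

The field $k$ is algebraically closed, and $\otimes$ means $\otimes_k$. Algebras and modules are finite dimensional, and modules are left modules. We write $J(A)$ for the radical and $Z(A)$ for the centre of $A$. Each symmetric algebra comes with a symmetrising form, denoted by $\tau$. Maps between complexes of projective modules are composed from left to right, so that $\End_A(Ae)=eAe$. Other maps, and Yoneda products, are composed from right to left.

\begin{Def}[\cite{Br}]
Two algebras $A$ and $B$ are \emph{stably equivalent of Morita type}, written $A\sim B$, if there are bimodules ${}_AM_B$ and ${}_BN_A$, projective on either side, such that $M\otimes_BN$ is the direct sum of $A$ and a projective bimodule, and $N\otimes_AM$ is the direct sum of $B$ and a projective bimodule.
\end{Def}

\begin{Theorem}[Rickard \cite{Ri1,Ri2}]\label{rickard}\
\begin{enumerate}
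\item If $A$ and $B$ are derived equivalent, so are $A\otimes C$ and $B\otimes C$.
\item If $A$ and $B$ are derived equivalent and selfinjective, then $A\sim B$.
\item Let $T$ be a tilting complex over $R$ with endomorphism algebra $R'$, and let $P=R\ltimes R^*$ be the trivial extension. Then $P\otimes_RT$ is a tilting complex over $P$. The natural map $R'\to\End(P\otimes_RT)$ extends to an isomorphism $R'\ltimes R'^*\simeq\End(P\otimes_RT)$.
\end{enumerate}
\end{Theorem}

Let $Z^{pr}(A)$ be the ideal of $Z(A)=\End_{A\otimes A^{op}}(A)$ formed by the maps which factor through a projective bimodule. The stable centre is $Z^{st}(A)=Z(A)/Z^{pr}(A)$.

\begin{Prop}[Brou\'e \cite{Br}]\label{broue}
If $A\sim B$ by means of $M$, there is an algebra isomorphism $Z^{st}(A)\simeq Z^{st}(B)$ such that corresponding elements induce the same stable endomorphism of the bimodule $M$.
\end{Prop}

For a commutative algebra $Z$ put $\edim Z=\dim J(Z)/J(Z)^2$.

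\begin{Lemma}\label{projcentre}
Let $A$ and $C$ be indecomposable and not simple. Then
$$Z^{pr}(A\otimes C)\subseteq J(Z(A))\otimes J(Z(C)).$$
In particular $Z^{st}(A\otimes C)$ is local, and $\edim Z^{st}(A\otimes C)=\edim Z(A)+\edim Z(C)$.
\end{Lemma}

\begin{proof}
The ideal $Z^{pr}(A)$ is the image of the map $\Hom_{A\otimes A^{op}}(A,A\otimes A)\to Z(A)$ induced by multiplication. Hence $Z^{pr}(A\otimes C)=Z^{pr}(A)\otimes Z^{pr}(C)$. As $A$ is not separable, $Z^{pr}(A)$ is a proper ideal of the local algebra $Z(A)$. The same holds for $C$.
\end{proof}

\begin{Notation}\label{join}
Let $A$ and $A'$ be indecomposable non simple symmetric algebras, with algebra homomorphisms $\omega:A\to k$ and $\omega':A'\to k$. Define $\sigma\in A$ by $\tau(\sigma a)=\omega(a)$ for $a\in A$, and define $\sigma'\in A'$ likewise. The \emph{join} is the algebra
$$A\vee A'=(A\times A')\oplus ku\oplus ku'.$$
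Here $A\times A'$ acts on $u$ by $\omega$ on the left and by $\omega'$ on the right, it acts on $u'$ the other way round, and
$$uu'=\sigma,\qquad u'u=\sigma',\qquad u^2=u'^2=0.$$
This product is associative because $\omega(\sigma)=\omega'(\sigma')=0$. Setting $\tau(u)=\tau(u')=0$ makes $A\vee A'$ an indecomposable symmetric algebra, and
\begin{equation}\label{centrejoin}
J(Z(A\vee A'))=J(Z(A))\oplus J(Z(A')).
\end{equation}
The homomorphisms $\omega,\omega'$ extend by zero, so the construction can be repeated.
\end{Notation}

The next proposition keeps us within symmetric algebras. For other ways of passing stable equivalences between an algebra and its corners, see \cite{CPX}.

\begin{Prop}\label{corner}
Let $A$ be an indecomposable non simple symmetric algebra, $f\neq0$ an idempotent, and $D=fAf$. Let $D'$ be an indecomposable symmetric algebra containing $D$ as a unital subalgebra, whose form extends that of $D$. Suppose that the orthogonal $Q$ of $D$ in $D'$ is a projective $D$-bimodule. Then
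$$B=A\oplus(Af\otimes_DQ\otimes_DfA)$$
is an indecomposable symmetric algebra containing $A$, with $fBf=D'$, and $A\sim B$.
\end{Prop}

We say that $B$ is obtained from $A$ by \emph{replacing $D$ by $D'$}.

\begin{proof}
Give the $A$-bimodule $\mathcal J=Af\otimes_DD'\otimes_DfA$ the product
$$(a\otimes d\otimes b)(a'\otimes d'\otimes b')=a\otimes d(ba')d'\otimes b'.$$
Then $A\oplus\mathcal J$ is an algebra. The elements $a\otimes d\otimes b-adb$ with $d\in D$ span a sub-bimodule which annihilates $\mathcal J$, hence an ideal, and the quotient is $B$.

The formula $\tau(a\otimes d\otimes b)=\tau(dba)$ extends $\tau$ to a symmetric form on $B$. For this form $A$ is orthogonal to $\Pi=Af\otimes_DQ\otimes_DfA$, so the kernel is a sub-bimodule of $\Pi$. Now $\Pi$ is a sum of direct summands of $Af\otimes fA$. It is therefore projective, and since $A$ is symmetric its socle lies in $f\Pi f=Q$. The form is non degenerate on $Q$, so the kernel is zero.

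A central idempotent of $B$ which annihilates $f$ annihilates $\Pi$. It then lies in $\Pi^\perp=A$, and is zero. As $D'$ is indecomposable, so is $B$.

Take $M={}_AB_B$ and $N={}_BB_A$. Then $M\otimes_BN=A\oplus\Pi$. It remains to show that the kernel $\mathcal K$ of the multiplication $B\otimes_AB\to B$ is a projective bimodule, for it is then injective and splits off. Both algebras are symmetric and $B$ is projective over $A$, so induction is left and right adjoint to restriction.

Let $S$ be a simple $B$-module. The module $Y=\mathcal K\otimes_BS$ restricts to the projective $A$-module $\Pi\otimes_AS$. By adjunction the inclusion $Y\to B\otimes_AS$ is stably zero. So $S$ is stably isomorphic to $(B\otimes_AS)\oplus\Omega^{-1}Y$. Hence either $Y$ is projective and $S$ is stably an induced module, or $S$ has projective restriction. By adjunction there are no extensions between simple modules of these two kinds, so only one kind occurs. It is not the second kind, because every $A$-module is a summand of the restriction of its induced module.

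Thus $\mathcal K\otimes_BS$ is projective for every $S$. As $\mathcal K$ is a projective right module, we get
$$\Tor_1^{B\otimes B^{op}}(\mathcal K,S\otimes S')\simeq\Tor_1^B(S',\mathcal K\otimes_BS)=0$$
for all simple left modules $S$ and simple right modules $S'$. So $\mathcal K$ is projective.
\end{proof}

\section{The first example}\label{first}

Let $D$ be the algebra generated by orthogonal idempotents $f_+,f_-$ with sum $1$ and by elements $x,y$, subject to
$$xf_\pm=f_\mp x,\qquad yf_\pm=f_\mp y,\qquad x^2=y^2=0,\qquad xyxy=yxyx.$$
Put $s=xyxy$. A basis consists of the $16$ elements $f_\pm m$, where $m$ is one of $1$, $x$, $y$, $xy$, $yx$, $xyx$, $yxy$, $s$. The form taking the value $1$ on $f_\pm s$ and $0$ on the other basis elements is symmetrising. The radical of $Z(D)$ has basis $f_+s,f_-s,z_+,z_-$, where
$$z_+=f_+xy+f_-yx,\qquad z_-=f_+yx+f_-xy.$$
We have $z_+^2=z_-^2=s$ and $z_+z_-=0$.

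Let $D'=M_3(D)$, with the form $-\tau\circ\tr$. Denote its identity by $I$ and its matrix units by $\epsilon_{ij}$. Put $\hat f_\pm=\mathrm{diag}(f_\pm,f_\mp,f_\pm)$ and
$$\hat x=\begin{pmatrix}0&0&0\\1&0&0\\0&0&x\end{pmatrix},\qquad
\hat y=\begin{pmatrix}-y&-xy&-yxy\\0&0&0\\0&1&0\end{pmatrix}.$$
These matrices come from the twist of \cite{Du} along $k[x]$ for the local algebra of dihedral type of dimension $8$. We check directly what we need.

\begin{Lemma}\label{embedding}
The assignment $f_\pm\mapsto\hat f_\pm$, $x\mapsto\hat x$, $y\mapsto\hat y$ embeds $D$ in $D'$, compatibly with the forms. The orthogonal $Q$ of $D$ is isomorphic to $(Df_+\otimes f_+D)\oplus(Df_-\otimes f_-D)$.
\end{Lemma}

\begin{proof}
Multiplying matrices gives $\hat x\hat f_\pm=\hat f_\mp\hat x$, $\hat y\hat f_\pm=\hat f_\mp\hat y$, $\hat x^2=\hat y^2=0$, and
$$\hat s:=\hat x\hat y\hat x\hat y=\hat y\hat x\hat y\hat x=-xy\,\epsilon_{31}-s\,\epsilon_{33}.$$
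The images of $1,x,y,xy,yx,xyx,yxy$ have no diagonal entry involving $s$. So the map preserves the forms, and is therefore injective.

We have $sDs=0$, whereas $\hat f_\pm\hat s\,\epsilon_{13}\,\hat s\hat f_\pm=f_\pm s\,\epsilon_{31}\neq0$. So the socle element $f_\pm s\otimes f_\pm s$ of $D\otimes D^{op}$ acts non trivially on $Q$, and $Df_\pm\otimes f_\pm D$ is a direct summand of $Q$. These two summands are not isomorphic and have dimension $64$ each. Since $\dim Q=128$, they exhaust $Q$.
\end{proof}

In all joins, $D$ carries the homomorphism to $k$ sending $f_+$ to $1$.

\begin{Lemma}\label{centre}
Let $P$ be an indecomposable non simple symmetric algebra with a homomorphism $\omega:P\to k$, and let $\sigma$ be as in Notation~\ref{join}. Let $B$ be obtained from $P\vee D$ by replacing $D$ by $D'$, and put $\pi=u\,f_+\epsilon_{13}\,u'\in B$.
\begin{enumerate}
\item $(1-I)B(1-I)=P\oplus k\pi$. The algebra $P$ acts on $\pi$ by $\omega$ on both sides, and $\pi^2=-\sigma$.
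\item $J(Z(B))=J(Z(P))\oplus\widetilde J$, where $\widetilde J$ has basis $z_+I-\pi$, $z_-I$, $f_+sI$, $f_-sI$. The two summands annihilate each other, $\widetilde J^{\,2}=k\,sI\oplus k\sigma$, and $\widetilde J^{\,3}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $q=f_+\epsilon_{13}$. In $D'$ we have $u'u=\hat f_+\hat s$, and
$$qu'u=-f_+xy\,\epsilon_{11}-f_+s\,\epsilon_{13}.$$
Since $\tau(\pi^j)=\tau((qu'u)^j)$, we find $\tau(\pi)=0$, $\tau(\pi^2)=-1$ and $\tau(\pi^3)=0$. By Lemma~\ref{embedding} the space $uD'u'$ has dimension $2$. It contains $\sigma$ and $\pi$, which are independent because $\sigma^2=0\neq\pi^2$. Write $\pi^2=a\pi+b\sigma$. The three values of $\tau$ give $b=-1$ and $a=0$. This proves (1).

By (1), an element of $J(Z(B))$ is the sum of an element of $J(Z(P))$ and an element $zI+\lambda\pi$, with $z\in J(Z(D))$ and $\lambda\in k$. Elements of $J(Z(P))$ are central in $B$. The element $zI+\lambda\pi$ is central if and only if $uz=\lambda\pi u$ and $zu'=\lambda u'\pi$.

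As a right $D$-module, $uD'\simeq ku\oplus f_+D$. Its socle has dimension $2$, and so has basis $u,\pi u$. Since $zI$ commutes with $D$, the element $uz$ lies in this socle. Since $z$ is nilpotent, $uz=\lambda\pi u$ for a unique $\lambda$. In the same way $zu'=\lambda'u'\pi$. Then $\lambda\pi^2=uzqu'=\lambda'\pi^2$, so $\lambda=\lambda'$. Applying $\tau$ gives $\lambda=-\tau(zf_+xy)$, where the form is now that of $D$. This is $-1$ for $z=z_+$, and $0$ for the three other basis elements.

Finally $(z_+I-\pi)^2=sI-\sigma$ and $(z_-I)^2=sI$, and the remaining products in $\widetilde J$ vanish.
\end{proof}

\begin{Theorem}\label{universal}
Let $A=k[\sigma]/\sigma^2\vee D$, an algebra of dimension $20$, and let $B$ be obtained from $A$ by replacing $D$ by $D'$. Then $A$ and $B$ are indecomposable symmetric algebras, and $A\sim B$. For a finite dimensional algebra $C$, we have $A\otimes C\sim B\otimes C$ if and only if $C$ is semisimple.
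\end{Theorem}

\begin{proof}
Proposition~\ref{corner} and Lemma~\ref{embedding} give $A\sim B$. Hence $A\otimes C\sim B\otimes C$ when $C$ is semisimple.

By \eqref{centrejoin} and Lemma~\ref{centre}, both $J(Z(A))$ and $J(Z(B))$ have dimension $5$. Their squares are $ks$ and $k\,sI\oplus k\sigma$ respectively. So $\edim Z(A)=4$ and $\edim Z(B)=3$. By Lemma~\ref{projcentre}, each non simple block of $C$ contributes $1$ to
$$\edim Z^{st}(A\otimes C)-\edim Z^{st}(B\otimes C).$$
By Proposition~\ref{broue}, each simple block contributes $0$, and the difference vanishes if $A\otimes C\sim B\otimes C$.
\end{proof}

\section{The examples attached to a finitely presented group}\label{second}

From now on $k$ contains a field $K$ which is either $\Q$ or $\F_p(t)$.

\begin{Notation}
Let $V=k^2\oplus k^2$, let $H=k[\eta]/\eta^2$, and let $\tH=H\otimes\bigwedge V$. The group $GL(V)$ acts on $\tH$ by $H$-algebra automorphisms.

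Let $R_0$ be the algebra of upper triangular matrices over $\tH$, with rows and columns indexed by $0,1,\dots,2r$, whose $(0,0)$-entry lies in $H$. Write $\alpha_{ab}$ for its matrix units, and $e_a=\alpha_{aa}$. For a tuple $\bg=(g_1,\dots,g_r)$ in $GL(V)$ put
$$R(\bg)=R_0\oplus\bigoplus_{j=1}^r\tH\beta_j.$$
The product is determined by
$$\beta_j=e_{2j-1}\beta_je_{2j},\qquad \beta_jc=g_j(c)\beta_j\quad(c\in\tH),$$
and by the rule that $\beta_j$ is annihilated on both sides by all $\beta_i$ and by all $\alpha_{ab}$ with $a<b$.

Let $P(\bg)=R(\bg)\ltimes R(\bg)^*$, with the form $\tau(a,\phi)=\phi(1)$. It carries the homomorphism $\omega$ with $\omega(e_0)=1$. The corresponding element $\sigma$ spans the socle of $e_0P(\bg)e_0=H\oplus H^*$.

For two tuples $\bg,\bh$ of length $r$ put
$$A(\bg,\bh)=D\vee P(\bg)\vee P(\bh)\vee D,$$
where neighbouring factors are joined by means of their given homomorphisms to $k$. Let $B(\bg,\bh)$ be obtained by replacing the first copy of $D$ by $D'$. We call $P(\bg)$ and $P(\bh)$ the first and the second \emph{branch}.
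\end{Notation}

Since $A(\bg,\bh)\simeq A(\bh,\bg)$, Proposition~\ref{corner} gives
\begin{equation}\label{swap}
B(\bg,\bh)\sim B(\bh,\bg).
\end{equation}
If the tuples have entries in $GL_4(K)$, then these algebras and the bimodules are defined over $K$, and can be computed from the tuples.

Two tuples are \emph{Hurwitz equivalent} if they are related by a sequence of moves
$$(\dots,g_j,g_{j+1},\dots)\longmapsto(\dots,g_{j+1},g_{j+1}^{-1}g_jg_{j+1},\dots)$$
and their inverses. We write $\langle\bg\rangle$ for the group generated by the entries of $\bg$.

\begin{Prop}\label{hurwitz}
If $\bg'$ is Hurwitz equivalent to $\bg$, and $\bh'$ to $\bh$, then $B(\bg,\bh)$ and $B(\bg',\bh')$ are derived equivalent.
\end{Prop}

\begin{Prop}\label{holonomy}
Let $E=k[X]/X^n$ with $n\geq2$, and suppose that
$$B(\bg,\bh)\otimes E\sim B(\bg',\bh')\otimes E.$$
Then there is a surjective linear map $c:V\oplus k^2\to V$ such that for every $g'\in\langle\bg'\rangle$ there is $g\in k^\times\langle\bg\rangle$ with $c\circ(g'\oplus1)=g\circ c$.
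\end{Prop}

The point of Proposition~\ref{holonomy} is that it compares the two \emph{first} branches. By \eqref{swap} it is false without the factor $E$. The two propositions are proved in Sections~\ref{tilting} and~\ref{gradings}.

We now choose the tuples. Let $m\geq2$. Let $\varpi$ be a prime of $\Z$ or of $\F_p[t]$ whose residue field has at least $2m$ elements, and let $v$ be the corresponding valuation on $K$. Choose idempotent $2\times2$ matrices $p_1,\dots,p_m$ of rank one over the valuation ring, whose images and kernels reduce to $2m$ distinct lines. Put
$$y_i=\varpi^{-1}p_i+\varpi(1-p_i)\in SL_2(K).$$

Let $a$ be a cyclically reduced word of length $\ell\geq1$ in the $y_i$. Modulo $\varpi$, the matrix $\varpi^\ell a$ is a product of $\ell$ idempotents of rank one. No two cyclically consecutive factors have product zero, so this product has non zero trace. Hence
\begin{equation}\label{trace}
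v(\tr a)=-\ell.
\end{equation}
So the $y_i$ freely generate a group $L$, which embeds in $PGL_2(k)$. It acts irreducibly on $k^2$. For a normal subgroup $N$ of $L$ put
$$\Delta(N)=\{(a,b)\in L\times L\mid a^{-1}b\in N\}\subset GL(V).$$
If $N$ is the normal closure of $\rho_1,\dots,\rho_l$, then $\Delta(N)$ is generated by the $(y_i,y_i)$ and the $(1,\rho_j)$; this is Mihailova's construction \cite{Mi}.

\begin{Lemma}\label{groups}
Let $N\subseteq N'$ be normal subgroups of $L$, with $N'\neq1$. Suppose that $c:V\oplus k^2\to V$ is a surjective linear map such that for every $g'\in\Delta(N')$ there is $g\in k^\times\Delta(N)$ with $c\circ(g'\oplus1)=g\circ c$. Then $N=N'$.
\end{Lemma}

\begin{proof}
As a $\Delta(N')$-module, the source of $c$ is $V_1\oplus V_2\oplus k^2$, where $V_1$ and $V_2$ are simple and not isomorphic, and $k^2$ is trivial. So the target of $c$ becomes a module isomorphic to $V_1\oplus V_2$ or to $V_i\oplus k^2$. Its two coordinate planes are submodules. The groups $\Delta(N)$ and $\Delta(N')$ are invariant under exchange of the factors. We may therefore assume that the second plane is isomorphic to $V_2$, and that the first is isomorphic to $V_1$ or is trivial.

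The second plane gives $c_2\in GL_2(k)$ and an injective endomorphism $\phi$ of $L$ with $c_2ac_2^{-1}=\pm\phi(a)$ for all $a\in L$. For $b\in N'$ the element $(1,b)$ acts trivially on the first plane. Hence $(1,\phi(b))\in\Delta(N)$, and so $\phi(N')\subseteq N$.

By \eqref{trace}, $\phi$ preserves translation lengths in the Cayley tree of $L$. If the axes of $\phi(y_i)$ and $\phi(y_j)$ were at distance $d>0$, then $\phi(y_iy_j)$ would have translation length $2+2d$ (see \cite[\S1]{CM}). So these axes meet pairwise, and therefore have a common vertex. After a conjugation, each $\phi(y_i)$ is then a generator or the inverse of one. Thus $\phi$ is an inner automorphism composed with a signed permutation of the generators, and some power $\phi^e$ with $e\geq1$ is inner. We get $N'=\phi^e(N')\subseteq N$.
\end{proof}

\begin{Theorem}\label{main}
Let $\Gamma$ be a finitely presented group. From each word $w$ in its generators one can compute two indecomposable symmetric algebras $B_w$ and $B'_w$, defined over $K$ and of dimension independent of $w$, and bimodules giving $B_w\sim B'_w$, such that the following are equivalent.
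\begin{enumerate}
\item $w=1$ in $\Gamma$.
\item $B_w$ and $B'_w$ are derived equivalent.
\item $B_w\otimes C\sim B'_w\otimes C$ for every symmetric algebra $C$.
\item $B_w\otimes k[X]/X^n\sim B'_w\otimes k[X]/X^n$ for some $n\geq2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\Gamma=\langle y_1,\dots,y_{m-1}\mid\rho_1,\dots,\rho_l\rangle$. Let $N$ be the normal closure of the $\rho_j$ in $L$, so that $L/N=\Gamma*\langle y_m\rangle$. Put $h_w=(y_m,wy_mw^{-1})$ and
$$\bg_w=\big((y_1,y_1),\dots,(y_m,y_m),(1,\rho_1),\dots,(1,\rho_l),h_w,h_w^{-1}\big).$$
Then $\langle\bg_1\rangle=\Delta(N)$ and $\langle\bg_w\rangle=\Delta(N_w)$, where $N_w$ is the normal closure of $N$ and $y_m^{-1}wy_mw^{-1}$. Set
$$B_w=B(\bg_1,\bg_w),\qquad B'_w=B(\bg_w,\bg_1).$$
By \eqref{swap} we have $B_w\sim B'_w$.

Assume (1). Hurwitz moves give
$$(g,h,h^{-1})\mapsto(h,h^{-1}gh,h^{-1})\mapsto(h,h^{-1},g),$$
$$(h,h^{-1},g)\mapsto(h,g,g^{-1}h^{-1}g)\mapsto(g,g^{-1}hg,g^{-1}h^{-1}g).$$
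So a pair $(h,h^{-1})$ can be moved to any position, and can be conjugated by any other entry or its inverse, while the other entries are left unchanged. Now $(1,w)\in\Delta(N)$, and this element conjugates $h_1$ to $h_w$. Hence $\bg_w$ is Hurwitz equivalent to $\bg_1$, and Proposition~\ref{hurwitz} gives (2).

By Theorem~\ref{rickard}, (2) implies (3). Clearly (3) implies (4).

Assume (4), and suppose that $w\neq1$ in $\Gamma$. Then $w$ does not commute with $y_m$ in the free product $L/N$, so $N_w\supsetneq N$. But Proposition~\ref{holonomy} provides a map $c$ as in Lemma~\ref{groups}, with $N'=N_w$. Hence $N_w=N$, a contradiction.
\end{proof}

\begin{Cor}
Fix $n\geq2$, and consider pairs $A,B$ of indecomposable symmetric algebras defined over $K$, given together with a stable equivalence of Morita type.
\begin{enumerate}
\item No algorithm decides whether $A\otimes k[X]/X^n\sim B\otimes k[X]/X^n$.
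\item No algorithm decides whether $A$ and $B$ are derived equivalent.
\item Let $I_1,I_2,\dots$ be invariants of derived equivalence such that one algorithm decides, from $j$, $A$ and $B$, whether $I_j(A)=I_j(B)$. Then there is such a pair with $I_j(A)=I_j(B)$ for all $j$, but $A\otimes k[X]/X^n\not\sim B\otimes k[X]/X^n$.
\end{enumerate}
All three statements hold already for algebras of one fixed dimension.
\end{Cor}

\begin{proof}
By the theorem of Novikov and Boone \cite[Chapter 12]{Rot}, we may take $\Gamma$ with unsolvable word problem. This gives (1) and (2). If (3) failed, we could enumerate the words $w\neq1$ by searching for $j$ with $I_j(B_w)\neq I_j(B'_w)$. The words equal to $1$ can always be enumerated, so the word problem would be solvable.
\end{proof}

\begin{Rem}
Theorem~\ref{universal} holds over $\overline\F_p$, but our proof of Theorem~\ref{main} does not, because it needs an infinite finitely generated linear group. Theorem~\ref{main} makes no claim about blocks of finite groups. It concerns the existence of some derived equivalence, and we do not know whether one can decide if a prescribed stable equivalence lifts.
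\end{Rem}

\section{The tilting complexes}\label{tilting}

In this section we prove Proposition~\ref{hurwitz}. The complexes below are twisted versions of those which slide edges in a Brauer graph \cite{Ka}. Put $e=e_1+\dots+e_{2r}$.

\begin{Lemma}\label{move}
Let $\bg'$ be obtained from $\bg$ by one Hurwitz move, and let $R=R(\bg)$. There is a tilting complex $T=Re_0\oplus T'$, where the terms of $T'$ lie in $\mathrm{add}\,Re$, and an isomorphism $\End(T)\simeq R(\bg')$ under which the summand $Re_0$ corresponds to $e_0$.
\end{Lemma}

\begin{proof}
Let the move be at the places $j,j+1$. Put $c=2j+1$, $d=2j+2$, $\beta=\beta_{j+1}$, $g=g_{j+1}$ and $P_b=Re_b$. For $a\in\{2j-1,2j\}$ consider the complex
$$Z_a=\big(P_a\xrightarrow{\ \alpha_{ac}\ }P_c\xrightarrow{\ \beta\ }P_d\big)$$
in degrees $-2,-1,0$. Let $T$ be the direct sum of the complexes in the list
\begin{equation}\label{list}
P_0,\dots,P_{2j-2},\ P_c,\ P_d,\ Z_{2j-1},\ Z_{2j},\ P_{2j+3},\dots,P_{2r}.
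\end{equation}
It generates the category of perfect complexes. We compute the morphisms, omitting the indices of $\alpha$.

The complex $\Hom^\bullet(P_b,Z_a)$ is $e_bRe_a\to e_bRe_c\to e_bRe_d$. For $b\leq2j-2$, for $b=c$ and for $b=d$ it is respectively
$$\tH\alpha\xrightarrow{\simeq}\tH\alpha\xrightarrow{0}\tH\alpha,\qquad
0\to\tH\xrightarrow{\beta}\tH\alpha\oplus\tH\beta,\qquad 0\to0\to\tH.$$
In each case its cohomology is $\tH\alpha_{bd}$, in degree $0$. For $b>d$ the complex is zero.

The complex $\Hom^\bullet(Z_a,P_b)$ is $e_dRe_b\to e_cRe_b\to e_aRe_b$. For $b=c$, for $b=d$ and for $b>d$ it is respectively
$$0\to\tH\xrightarrow{\simeq}\tH\alpha,\qquad
\tH\xrightarrow{\beta}\tH\alpha\oplus\tH\beta\to\tH\alpha,\qquad
\tH\alpha\xrightarrow{0}\tH\alpha\xrightarrow{\simeq}\tH\alpha.$$
The first two are exact, and the third has cohomology $\tH\alpha_{db}$ in degree $0$. For $b\leq2j-2$ the complex is zero.

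Since $\Hom^\bullet(Z_a,P_c)$ and $\Hom^\bullet(Z_a,P_d)$ are exact, $\Hom^\bullet(Z_a,Z_{a'})$ is quasi-isomorphic to $\Hom^\bullet(Z_a,P_{a'}[2])=e_aRe_{a'}$, which lies in degree $0$. Thus $T$ is a tilting complex.

For $a\leq a'$ and $z\in\tH$ we have the chain map $(g(z)\alpha_{aa'},g(z),z):Z_a\to Z_{a'}$. These maps, the maps found above, and the maps $z\alpha$ between the $P_b$ form a subalgebra of $\End(T)$. Reading off components in degree $0$ identifies it with $R_0$, the summands being ordered as in \eqref{list}.

A complement is freely generated over $\tH$ by the $\beta_i$ with $i\neq j$ and by $\beta'=(\beta_j,0,0):Z_{2j-1}\to Z_{2j}$. Each of these is annihilated on both sides by all maps between distinct summands. This is immediate, except for the composite of $\beta$ with $P_d\to Z_a$, which is null homotopic.

The map $\beta$ now occupies place $j$, with $\beta z=g(z)\beta$. The map $\beta'$ occupies place $j+1$. As $z$ acts on the terms of degree $-2$ by $g(z)$, we have $\beta'z=(g^{-1}g_jg)(z)\beta'$. Hence $\End(T)\simeq R(\bg')$.
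\end{proof}

Let $P$ be either branch of $B=B(\bg,\bh)$. Let $U$ be the span of the three other factors, the elements added in the joins, and the bimodule added in the replacement. By construction,
\begin{equation}\label{branch}
B=P\oplus U,\qquad UU\subseteq U+k\sigma,\qquad pm=\omega(p)e_0m,\qquad mp=\omega(p)me_0
\end{equation}
for $p\in P$ and $m\in U$. The space $U$ and the map $U\times U\to U\oplus k\sigma$ do not depend on the tuple defining $P$. In particular $Be=Pe$ and $eB=eP$.

\begin{proof}[Proof of Proposition~\ref{hurwitz}]
It suffices to treat one move in one branch $P$. Let $P'$ be the branch after the move. Lemma~\ref{move} and Theorem~\ref{rickard}(3) give a tilting complex $Pe_0\oplus T''$ over $P$, where $T''$ has terms in $\mathrm{add}\,Pe$. They also give an isomorphism from its endomorphism algebra to $P'$ which preserves $e_0$. This isomorphism preserves the socle $k\sigma$ of the corner at $e_0$. After rescaling the dual part of the trivial extension $P'$, it fixes $\sigma$.

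Consider the complex $B(1-e)\oplus T''$ over $B$. We have $eB(1-e)=ePe_0$ and $(1-e)Be=e_0Pe$, so it is a tilting complex. Its endomorphism algebra is $P'\oplus U$, and $U$ annihilates all maps to or from $T''$. So the product is again given by \eqref{branch}, and this algebra is $B$ with $P$ changed to $P'$.
\end{proof}

\section{Gradings and twisted derivations}\label{gradings}

In this section we prove Proposition~\ref{holonomy}. We use a grading by a free group to carry certain extension classes across a stable equivalence. The stable centre then shows on which branch they arrive.

Let $G$ be a group in which every non trivial finitely generated subgroup maps onto $\Z$. Let $\Lambda$ be a $G$-graded selfinjective algebra with homogeneous radical. Let $\Lambda'$ be a selfinjective algebra without simple projective modules, and let $\Phi$ be a $k$-linear triangle equivalence from the stable category of $\Lambda'$ to that of $\Lambda$. For a simple $\Lambda'$-module $S$, let $Y_S$ be the indecomposable non projective module representing $\Phi(S)$.

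\begin{Prop}\label{gradable}
Each $Y_S$ admits a $G$-grading.
\end{Prop}

\begin{proof}
Put $Y=Y_S$. Call a decomposition $Y=\bigoplus_iY_i$ into non zero subspaces \emph{admissible} if, for every $g\in G$, each non zero $\Lambda_gY_i$ lies in a single summand, and distinct $i$ give distinct summands. The decomposition with one summand is admissible. Choose an admissible decomposition with the largest possible number of summands.

Draw an edge $i\to i'$ labelled $g$ whenever $0\neq\Lambda_gY_i\subseteq Y_{i'}$. This finite graph is connected, because $Y$ is indecomposable. Choose $d_i\in G$ such that $d_{i'}=gd_i$ along the edges of a spanning tree. Let $G_0$ be generated by the elements $d_{i'}^{-1}gd_i$, taken over all edges. If $G_0=1$, then placing $Y_i$ in degree $d_i$ gives a grading.

Otherwise choose a surjection $\chi:G_0\to\Z$, and give each edge the weight $\mu=\chi(d_{i'}^{-1}gd_i)$. For $q\in k^\times$, multiply the action of $\Lambda_g$ on $Y_i$ by $q^\mu$. The weights are additive on non zero products, so this defines a module $Y^{(q)}$, with $Y^{(1)}=Y$. The socle of $\Lambda$ is homogeneous and annihilates $Y$, so it annihilates $Y^{(q)}$. Hence $Y^{(q)}$ is not projective.

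For a simple $\Lambda'$-module $S'$, compute $\stHom(Y_{S'},Y^{(q)})$ from a complete resolution of $Y_{S'}$ by free modules. It is the cohomology in degree $0$ of a complex of matrices whose entries are Laurent polynomials in $q$. At $q=1$ it has dimension $1$ if $S'=S$, and $0$ otherwise. Its generic dimension is at most its dimension at $q=1$. Every non projective module receives a non zero stable map from some $Y_{S'}$, so the generic dimension for $S'=S$ is exactly $1$. For $S'=S$ the two differentials adjacent to degree $0$ therefore have their generic rank at $q=1$. Consequently the identity of $Y$ extends to a family of homomorphisms $\phi(q):Y\to Y^{(q)}$, rational in $q$ and regular at $q=1$.

For all but finitely many $q$, the diagonal blocks $\phi_i$ of $\phi(q)$ are invertible. Choose such a $q\in K$ which is not a root of unity. For an edge $i\to i'$ with label $g$ and weight $\mu$, admissibility gives
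$$\phi_{i'}\,a=q^\mu\,a\,\phi_i\quad\text{on }Y_i,\qquad\text{for all }a\in\Lambda_g.$$
So the generalised eigenspaces of the $\phi_i$ form an admissible decomposition. By maximality each $\phi_i$ has a single eigenvalue $\lambda_i\neq0$, and $\lambda_{i'}=q^\mu\lambda_i$ along every edge. The edges of the spanning tree have weight $0$, so all $\lambda_i$ are equal. Then all weights are $0$, which contradicts the surjectivity of $\chi$.
\end{proof}

We fix a grading on each $Y_S$. For a graded module $Y$ and $h\in G$, the shift $Y(h)$ is defined by $Y(h)_{gh}=Y_g$. Stable morphism spaces and extension groups between graded modules are spanned by homogeneous classes, that is, by classes which preserve degrees after a shift.

Let $\theta:G\to GL(V)$ be a homomorphism. Write $\xi g=\xi\circ\theta(g)$ for $\xi\in V^*$. A \emph{twisted derivation} of $\Lambda$ is a family of linear maps $\partial_\xi:\Lambda\to\Lambda$, depending linearly on $\xi\in V^*$, such that
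\begin{equation}\label{leibniz}
\partial_\xi(ab)=\partial_\xi(a)b+a\,\partial_{\xi g}(b)\qquad(a\in\Lambda_g,\ b\in\Lambda).
\end{equation}
For a graded module $Y$, the formula
$$\delta(a)y=\partial_{\xi(gg')^{-1}}(a)\,y\qquad(a\in\Lambda_g,\ y\in Y_{g'})$$
defines a derivation $\delta:\Lambda\to\End_k(Y)$. It gives an extension of $Y$ by itself, whose class we denote by $\zeta_Y(\xi)\in\Ext^1_\Lambda(Y,Y)$.

This extension is an exact functor of the graded module $Y$. Hence $\zeta(\xi)$ commutes with degree preserving maps, and anticommutes with classes of graded extensions. Moreover $\zeta_{Y(h)}(\xi)=\zeta_Y(\xi h^{-1})$. Let $\zeta_S(\xi)\in\Ext^1_{\Lambda'}(S,S)$ be the class corresponding to $\zeta_{Y_S}(\xi)$. For each homogeneous $f\in\Ext^1_{\Lambda'}(S',S)$ there is then $h\in G$ with
\begin{equation}\label{commute}
f\,\zeta_{S'}(\xi)=-\zeta_S(\xi h)\,f\qquad\text{for all }\xi\in V^*.
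\end{equation}

\begin{Lemma}\label{injective}
Suppose that for some graded module $Y_0$, all products $\zeta_{Y_0}(\xi_1)\cdots\zeta_{Y_0}(\xi_j)$ with non zero $\xi_1,\dots,\xi_j$ are non zero. Then $\zeta_S:V^*\to\Ext^1_{\Lambda'}(S,S)$ is injective for some simple module $S$.
\end{Lemma}

\begin{proof}
Suppose that no $\zeta_S$ is injective. We show that on every graded module $Y$ some such product vanishes. We use induction on the length of the module $Y'$ without projective summand for which $\Phi(Y')\simeq Y$. The case $Y'=0$ is clear.

Otherwise there is a degree preserving, stably non zero map $Y\to Y_S(h)$ for some $S$ and $h$. Complete it to a graded triangle $Y_1\to Y\to Y_S(h)\to Y_1[1]$. The map corresponds to a surjection $Y'\to S$, so by induction some product $\rho$ vanishes on $Y_1$. Choose $\xi\neq0$ with $\zeta_{Y_S(h)}(\xi)=0$. Then $\zeta_Y(\xi)$ factors through $Y_1[1]\to Y[1]$, and $\rho\,\zeta_Y(\xi)=0$.
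\end{proof}

We now construct such data on our algebras. Let $F$ be the free group on $x_1,\dots,x_r$, let $G=F\times\Z$, and put $\kappa=(1,2)\in G$. Define $\theta(x_j,0)=g_j$, and let $\theta(1,1)$ be a scalar with square $-1$. Thus $\theta(\kappa)=-1$ and $\theta(G)\subseteq k^\times\langle\bg\rangle$.

\begin{Lemma}\label{derivation}
The algebra $\Lambda=B(\bg,\bh)\otimes E$ has a $G$-grading with homogeneous radical, and a twisted derivation satisfying the hypothesis of Lemma~\ref{injective}. With $P$, $e$, $\sigma$ and $U$ referring to the first branch, the image of each $\partial_\xi$ is annihilated by $U+k\sigma$.
\end{Lemma}

\begin{proof}
Grade $R=R(\bg)$ by giving $V$ degree $\kappa$, giving $\beta_j$ degree $(x_j,0)$, and giving $\eta$ and the $\alpha_{ab}$ trivial degree. Give $R(\bh)$ and $E$ trivial degree. In both trivial extensions, place the dual of the component of degree $g$ in degree $\kappa g^{-1}$.

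In $D$, give $x$ degree $(1,1)$, and give $y,f_\pm$ trivial degree. In $D'$, give $\epsilon_{ij}$ degree $(1,\delta_i-\delta_j)$, where $(\delta_1,\delta_2,\delta_3)=(0,1,1)$. The embedding of Lemma~\ref{embedding} then preserves degrees. In each join, give $u$ trivial degree and $u'$ degree $\kappa$.

All the symmetrising forms are supported in degree $\kappa$, so this defines a grading of $\Lambda$. The radical contains the components of non trivial $F$-degree, and it is stable under the action of $k^\times$ defined by the $\Z$-degree. So it is homogeneous.

On $\tH$ let $\partial_\xi$ be the $H$-linear contraction with $\xi$. On $R$ put $\partial_\xi(c\gamma)=\partial_\xi(c)\gamma$, where $\gamma$ is one of the $\alpha_{ab}$ or $\beta_j$. The identity $\partial_\xi\circ g_j=g_j\circ\partial_{\xi\circ g_j}$ gives \eqref{leibniz} on $R$. For $\phi\in R^*$ of degree $h$ put
$$\partial_\xi\phi=-\phi\circ\partial_{\xi h}.$$
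Then \eqref{leibniz} for a product $\phi a$ follows directly from \eqref{leibniz} on $R$. For a product $a\phi$ with $a\in R_g$, evaluate both sides at $b\in R_{g'}$. Their difference is, up to sign,
$$\phi\big(b\,\partial_\xi a\big)-\phi\big(b\,\partial_{\xi ghg'}a\big).$$
Since $\partial$ has degree $\kappa^{-1}$, both terms vanish unless $g'g\kappa^{-1}=\kappa h^{-1}$. In that case $ghg'=\kappa^2$ acts trivially on $V^*$, and the terms are equal. So $\partial$ is a twisted derivation of $P$.

It preserves each $e_aPe_b$ and vanishes on $e_0Pe_0$. By \eqref{branch} it extends to $B(\bg,\bh)$ by zero on $U$, and then $E$-linearly to $\Lambda$. Its image lies in $(eP+Pe)\otimes E$, which is annihilated by $U+k\sigma$.

Let $Y_0$ be the simple module at $e_1$. The exact functor $Y\mapsto e_1Y$, followed by restriction to $\bigwedge V$, gives an algebra homomorphism from $\Ext^*_\Lambda(Y_0,Y_0)$ to $\Ext^*_{\bigwedge V}(k,k)$. The latter is the polynomial algebra on $V^*$, and $\zeta_{Y_0}(\xi)$ maps to $\pm\xi$. So the required products are non zero.
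\end{proof}

We also need the centres. Let $R=R(\bg)$ and $P=P(\bg)$. Commutation with the $\alpha_{0a}$ shows that $Z(R)=H$. Hence
$$J(Z(P))=k\eta\oplus\mathcal T,\qquad\text{where }\mathcal T=(R/[R,R])^*.$$
We have $\eta^2=0$, $\mathcal T^2=0$ and $\sigma\in\eta\mathcal T$. Since $R$ is triangular, the $H$-module $R/[R,R]$ depends only on the algebras $e_aRe_a$. So the number $\nu=\dim\eta\mathcal T$ does not depend on $\bg$.

We mark the two branches by the indices $1$ and $2$. By \eqref{centrejoin} and Lemma~\ref{centre},
\begin{equation}\label{fullcentre}
J(Z(B(\bg,\bh)))=\widetilde J\oplus(k\eta_1\oplus\mathcal T_1)\oplus(k\eta_2\oplus\mathcal T_2)\oplus J(Z(D)).
\end{equation}
The four summands annihilate each other, and their squares are respectively
$$k\,sI\oplus k\sigma_1,\qquad\eta_1\mathcal T_1,\qquad\eta_2\mathcal T_2,\qquad ks.$$
The cube of this radical is zero.

\begin{proof}[Proof of Proposition~\ref{holonomy}]
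Let $\Lambda=B(\bg,\bh)\otimes E$, with the grading and twisted derivation of Lemma~\ref{derivation}. Let $\Lambda'=B(\bg',\bh')\otimes E$ and $J=J(\Lambda')$. Let $\Phi$ be induced by the given stable equivalence of Morita type. By Lemma~\ref{injective}, $\zeta_S$ is injective for some simple $\Lambda'$-module $S$.

\smallskip\noindent\emph{Step 1. The module $S$ belongs to an idempotent $e_a$, with $a\geq1$, of one of the branches.}

If $S'$ is the simple module at a primitive idempotent $i$, then $\Ext^1_{\Lambda'}(S',S')$ is dual to $iJi/iJ^2i$. In either branch we have $e_aR^*e_a\subseteq J^2$ for all $a$. Indeed, for $a\geq1$ the product map $e_aR^*e_0\otimes e_0Re_a\to e_aR^*e_a$ is dual to the faithful action of $e_aRe_a$ on $e_0Re_a$, so it is surjective. For $a=0$ use the faithful action of $H$ on $e_0Re_1$.

So $e_0Je_0/e_0J^2e_0$ is spanned by $\eta$, $X$ and, in the first branch, $\pi$. At a primitive idempotent of $D$ or $D'$, the corner algebra is isomorphic to $f_\pm Df_\pm\otimes E$, which has three generators. In all these cases the self-extensions have dimension at most $3$. Since $\dim V=4$, the claim follows.

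For $a\geq1$, the quotient $R\otimes E$ of $\Lambda'$ shows that $e_aJe_a/e_aJ^2e_a$ is exactly
$$V'=V\oplus k\eta\oplus kX.$$
It also shows that the $\alpha_{a,a+1}$ and the $\beta_j$ do not lie in $J^2$.

\smallskip\noindent\emph{Step 2. This branch is the first one.}

Identify $Z^{st}(\Lambda)$ with $Z^{st}(\Lambda')$ by Proposition~\ref{broue}, and let $\fm$ be its radical. Let $\fa\subseteq\fm$ be the ideal of those $z$ for which $z\,\zeta_Y(\xi)=0$ for all graded $\Lambda$-modules $Y$ and all $\xi$. We estimate $\dim(\fa^2+\fm^3)/\fm^3$ in two ways.

By Lemma~\ref{derivation}, $\fa$ contains the first, third and fourth summands of \eqref{fullcentre} for $B(\bg,\bh)$. By Lemma~\ref{projcentre}, setting $X=0$ maps $Z^{st}(\Lambda)$ onto $Z(B(\bg,\bh))$, and this map annihilates $\fm^3$. The image of $\fa^2$ contains $k\,sI\oplus k\sigma_1\oplus\eta_2\mathcal T_2\oplus ks$. Hence
\begin{equation}\label{lower}
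\dim(\fa^2+\fm^3)/\fm^3\geq\nu+3.
\end{equation}

Now let $z\in J(Z(\Lambda'))$ represent an element of $\fa$. Let $f\in\Ext^1_{\Lambda'}(S,S)$ be a non zero homogeneous class, represented by
$$0\to S\xrightarrow{\ \iota\ }Y'\xrightarrow{\ p\ }S\to0.$$
Then $\Phi(Y')$ is represented by a graded module $Y$ for which $\Phi(p)$ preserves degrees. View $f$ as a linear form on $J$. An element $b\in J$ acts on $Y'$ as $f(b)\,\iota p$. Carrying the equation $z\,\zeta_Y(\xi)=0$ over to $\Lambda'$ therefore gives
$$f(z)\;\iota\,\zeta_S(\xi)\,p=0\qquad\text{in }\Ext^1_{\Lambda'}(Y',Y').$$
The class $\iota\,\zeta_S(\xi)\,p$ is represented by a derivation sending $b\in J$ to $\zeta_S(\xi)(b)\,\iota p$. An inner derivation sends $b\in J$ to $f(b)$ times a fixed endomorphism. So this class is non zero as soon as $\zeta_S(\xi)\notin kf$. Such a $\xi$ exists because $\zeta_S$ is injective, and therefore $f(z)=0$. Homogeneous classes span $\Ext^1_{\Lambda'}(S,S)$, so the image of $e_az$ in $V'$ is zero.

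Suppose that $S$ belongs to the second branch. Then the coefficients of $\eta_2\otimes1$ and of $1\otimes X$ in $z$ vanish. Hence $\fa\subseteq\mathfrak b\otimes1+\fm^2$, where $\mathfrak b$ is the sum \eqref{fullcentre} for $B(\bg',\bh')$ with $k\eta_2$ omitted. As $\sigma_1\in\eta_1\mathcal T_1$, we have
$$\mathfrak b^2=k\,sI\oplus\eta_1\mathcal T_1\oplus ks,$$
which has dimension $\nu+2$. This contradicts \eqref{lower}.

\smallskip\noindent\emph{Step 3. Construction of $c$.}

For $1\leq a\leq2r$ let $S_a$ be the simple module at the idempotent $e_a$ of the first branch of $\Lambda'$. Define $c_a:V'\to V$ by $\zeta_{S_a}(\xi)=\xi\circ c_a$. By Steps 1 and 2, one of the $c_a$ is surjective.

Let $b=a+1$. Let $\gamma$ be either $\alpha_{ab}$ or, if $a=2j-1$, the element $\beta_j$. Then $\gamma v=g_\gamma(v)\gamma$ for $v\in V'$, where $g_\gamma=1$ in the first case and $g_\gamma=g'_j\oplus1$ in the second. Since $\gamma\notin J^2$, there is a homogeneous class $f\in\Ext^1_{\Lambda'}(S_b,S_a)$ with $f(\gamma)\neq0$. By \eqref{commute} there is $h\in G$ such that, for each $\xi$, the $2$-cocycle
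$$(m,m')\longmapsto f(m)\,\zeta_{S_b}(\xi)(m')+\zeta_{S_a}(\xi h)(m)\,f(m')$$
is a coboundary. The value of a coboundary at $(m,m')\in J\times J$ depends only on $mm'$. Comparing the values at $(\gamma,v)$ and at $(g_\gamma(v),\gamma)$ gives
$$c_b=\theta(h)\,c_a\,g_\gamma.$$

Taking $\gamma=\alpha_{ab}$ shows that all $c_a$ lie in $\theta(G)c_1$. In particular $c=c_1$ is surjective. Taking $\gamma=\beta_j$ shows that $c\circ(g'_j\oplus1)\in\theta(G)c$ for every $j$. The same then holds for every element of $\langle\bg'\rangle$. Since $\theta(G)\subseteq k^\times\langle\bg\rangle$, the proof is complete.
\end{proof}

\end{document}
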